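\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\large\bf ON THE CLASSIFICATION AND STABILITY OF\\ MAGNETOELASTIC SOLITONS IN A FERROMAGNET}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all smooth solitary waves of the continuum compressible Heisenberg chain with biquadratic exchange and a harmonic lattice. For the subsonic waves of the main family we prove a sharp criterion of nonlinear stability. The standing solitons of Nugmanova lose stability at an explicit amplitude.
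\end{abstract}

\head{INTRODUCTION}

The rigid Heisenberg chain carries a two-parameter family of solitons [1--3]. Their counterparts in the compressible chain were studied in [4--6], and Myrzakulov introduced several classes of spin-phonon systems [7] (see also [8]). Nugmanova [9] found standing solitons of the eight systems in the 3-class and the 4-class. These solutions require relations between the coupling constants, and their stability is not discussed in [9].

In this letter we first extend all eight solutions to moving ones (Section A). Our main results concern the equations $M^{31}_{00}$ and $M^{33}_{00}$, with no relation between the constants. We determine exactly which velocities and frequencies carry a smooth solitary wave, and show that the wave is unique (Section B). We prove that the sign of one Jacobian decides between nonlinear stability and instability (Sections C and D). We then compute this Jacobian for the solitons of [9] and their moving versions (Section E). The Appendix treats the Cauchy problem.

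The elimination of the strain and the reduction of travelling waves to a quadrature are classical, cf. [2,4--6]. The stability criterion has the form of the one of Grillakis, Shatah and Strauss [10]. Their theorem does not apply here, because the energy is not even finite on the natural space of its second variation. To our knowledge, the complete list of waves, the stability and instability theorem and the thresholds are new.

\head{A. MOVING SOLITONS OF THE 3-CLASS AND THE 4-CLASS}

Let $S(x,t)$ be a unit vector in $\mathbb R^3$, let $u(x,t)$ be the strain, and put $w=|S_x|^2$. In vector form the spin equations of the 3-class and the 4-class are, respectively,
\begin{gather}
S_t=\{(m+\mu w-u)\,S\wedge S_x\}_x,\tag{1}\\
S_t=S\wedge S_{xxxx}+2\{(m+(1+\mu)w-u)\,S\wedge S_x\}_x .\tag{2}
\end{gather}
Each is coupled to one of the lattice equations
\begin{gather}
\rho u_{tt}=\nu_0^2u_{xx}+\alpha(u^2)_{xx}+\beta u_{xxxx}+\lambda w_{xx},\tag{3a}\\
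u_t+u_x+\alpha(u^2)_x+\beta u_{xxx}+\lambda w_x=0.\tag{3b}
\end{gather}
The equations $M^{32}_{00},M^{42}_{00}$ use (3a), and $M^{34}_{00},M^{44}_{00}$ use (3b). Their harmonic versions, with $\alpha=\beta=0$, are $M^{31}_{00},M^{41}_{00}$ and $M^{33}_{00},M^{43}_{00}$. We assume $\rho,\nu_0>0$ and $\lambda\ne0$.

Let $e=(0,0,1)$, and let $R_\varphi$ be the rotation about $e$ through the angle $\varphi$. A {\it solitary wave} is a smooth solution
\[
S=R_{\omega t}Q(x-ct),\qquad u=U(x-ct),
\]
with $Q$ nonconstant and $(Q,Q',U)\to(e,0,0)$ as $x\to\pm\infty$. We write
\[
W=|Q'|^2,\qquad \eta=1-Q_3,\qquad A(c)=\nu_0^2-\rho c^2\ \text{ for (3a)},\qquad A(c)=1-c\ \text{ for (3b)}.
\]
For such a wave both lattice equations integrate to
\[
AU+\alpha U^2+\beta U''+\lambda W=0.\tag{4}
\]

For $k>0$, $\tau\in\mathbb R$ and $\Omega=k^2+\tau^2$, the soliton of the rigid chain [1,2] is
\[
Q_1+iQ_2=\frac{2k}{\Omega}\exp(i\tau x)(k\tanh kx-i\tau)\sech kx,\qquad
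\eta=\frac{2k^2}{\Omega}\sech^2kx .\tag{5}
\]
With $K=Q\wedge Q'$ it satisfies
\[
K'=\Omega\,e\wedge Q-2\tau Q',\qquad K_3=2\tau\eta,\qquad W=2\Omega\eta=4k^2\sech^2kx.\tag{6}
\]

\begin{proposition}
Take $Q$ from (5) and $U=bW$, where
\begin{align*}
\text{3-class:}\quad&b=\mu,&&c=2m\tau,&&\omega=m\Omega;\\
\text{4-class:}\quad&b=\mu-\tfrac14,&&c=4\tau(k^2-\tau^2+m),&&\omega=\Omega(k^2-3\tau^2+2m).
\end{align*}
This is a solitary wave if and only if
\[
(A(c)+4\beta k^2)\,b+\lambda=0,\qquad b\,(2\alpha b-3\beta)=0.\tag{7}
\]
\end{proposition}

\begin{proof}
Since $W''=4k^2W-\frac32W^2$, equation (4) is equivalent to (7). For $u=bw$, equation (1) follows from (6). Equation (2) becomes $S_t=S\wedge S_{xxxx}+\{(\frac52w+2m)S\wedge S_x\}_x$, the integrable equation of [11], and we check it directly.

By (6), $Q''=-\Omega e+(\Omega-\frac32W)Q+2\tau K$. Two differentiations give
\[
Q\wedge Q''''=-3W'K+(\Omega-4\tau^2-\tfrac32W)K'-\tau(2\Omega-W)Q'.
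\]
Expanding $e\wedge Q$ in the orthogonal vectors $Q',K$, we get from (6) that $WK'=\frac12W'K-\tau WQ'$. Hence
\[
Q\wedge Q''''+\{(\tfrac52W+2m)K\}'=(\Omega-4\tau^2+2m)K'-2\tau\Omega Q'=\omega\,e\wedge Q-cQ'.\qedhere
\]
\end{proof}

For $\tau=0$ these are the solutions (21) and (26) of [9], after correction of three misprints there: a sign in (21a), a sign in (26b), and $mk^4$ in place of $\omega=mk^2$.

\head{B. ALL SOLITARY WAVES OF THE $M^{31}_{00}$ AND $M^{33}_{00}$ EQUATIONS}

From now on we consider these two equations with $m>0$. The case $m<0$ reduces to this one, since $(S_2,u)\to(-S_2,-u)$ changes the signs of $m,\mu,\lambda$. By (4) there is no solitary wave with $A(c)=0$. For other velocities $U=-\lambda W/A$, and (1) becomes
\[
(g\,Q\wedge Q')'+cQ'=\omega\,e\wedge Q,\qquad g=m+\gamma W,\qquad \gamma=\gamma(c)=\mu+\frac{\lambda}{A(c)}.\tag{8}
\]
Proposition 1 and [9] cover only $\gamma=0$. Put
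\[
\Phi(W)=(2m+3\gamma W)\Big(W+\frac{c^2}{g^2}\Big),\qquad
G(W)=\frac{W^2(2m+3\gamma W)(8\omega-\Phi(W))}{4(m+3\gamma W)^2},
\]
\[
\omega_1=\frac{m^2}{24|\gamma|}+\frac{9c^2}{32m}\quad(\gamma<0),\qquad \omega_1=+\infty\quad(\gamma\ge0).
\]

\begin{theorem}
Let $A(c)\ne0$. A solitary wave with velocity $c$ and frequency $\omega$ exists if and only if one of the following holds:
\begin{itemize}
\item[(a)] $c^2/4m<\omega<\omega_1$;
\item[(b)] $\omega=c^2/4m$ and $\gamma c^2>2m^3$;
\item[(c)] $\gamma<0$ and $\omega=\omega_1$.
\end{itemize}
It is unique up to translations and rotations about $e$. The profile $Q$ is the unit tangent of the curve with curvature $\kappa=\sqrt W$ and torsion $T$ given by
\[
|x-x_0|=\int_W^{W_0}\frac{ds}{\sqrt{G(s)}},\qquad T=\frac{c\,(2m+\gamma W)}{4g^2}.\tag{9}
\]
Here $W_0$ is the least positive root of $\Phi=8\omega$ in cases (a) and (b), and $W_0=2m/(3|\gamma|)$ in case (c). The function $W$ decays like $x^{-2}$ in case (b). Otherwise it decays like $\exp(-2k|x|)$, where $k^2=\omega/m-c^2/4m^2$.
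\end{theorem}

\begin{proof}
{\it First integrals.} Take the scalar products of (8) with $e$ and with $Q\wedge Q'$, and integrate. This gives
\[
g\,(Q\wedge Q')_3=c\eta,\qquad W(2m+3\gamma W)=4\omega\eta.\tag{10}
\]
Since $W$ takes arbitrarily small positive values, $\omega>0$. At a zero of $W$ we therefore have $(Q,Q')=(e,0)$. Near this equilibrium (8) is a regular second order equation, so the zero set of $W$ is open and closed. Thus $W>0$ everywhere. Now (10) gives $2m+3\gamma W\ge0$, and so $g\ge m/3$.

Resolving $e$ along $Q,Q',Q\wedge Q'$, we find
\[
\eta'^2+c^2\eta^2/g^2=W\eta(2-\eta).\tag{11}
\]
By the second relation in (10), this is equivalent to
\[
4(m+3\gamma W)^2W'^2=W^2(2m+3\gamma W)(8\omega-\Phi(W)).\tag{12}
\]
We shall also use
\[
\Phi(0)=2c^2/m,\qquad d\Phi/dW=(m+3\gamma W)(2-\gamma c^2/g^3).\tag{13}
\]

{\it Necessity.} By (12), $\Phi\le8\omega$ on $(0,\max W]$. Hence $\omega\ge c^2/4m$, and by (13) equality requires $\gamma c^2>2m^3$.

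If $\gamma\ge0$, then $\Phi$ either increases, or first decreases and then increases, and it tends to infinity. In cases (a) and (b) the equation $\Phi=8\omega$ has exactly one positive root $W_0$, which is simple. By (12), $\max W=W_0$.

If $\gamma<0$, put $W_1=m/(3|\gamma|)$, so that $W\le 2W_1$. The function $\Phi$ increases on $[0,W_1]$ to the nondegenerate maximum $\Phi(W_1)=8\omega_1$, and then decreases to $\Phi(2W_1)=0$. There are three possibilities.
\begin{itemize}
\item If $\omega<\omega_1$, then $\max W$ is the simple root $W_0<W_1$.
\item If $\omega>\omega_1$, then (12) forces $\max W=2W_1$. So $W$ takes the value $W_1$, where the left side of (12) vanishes and the right side does not. No wave exists.
\item If $\omega=\omega_1$, the singularity of $G$ at $W_1$ is removable, $G>0$ on $(0,2W_1)$, and $2W_1$ is a simple zero. The equation $W'^2=G(W)$ holds on the closure of $\{W\ne W_1\}$. It holds everywhere, because at an end of a maximal interval with $W\equiv W_1$ we would have $0=W'^2=G(W_1)>0$. Hence $\max W=2W_1$.
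\end{itemize}

{\it Uniqueness.} In each case $W'^2=G(W)$, where $G>0$ on $(0,W_0)$ and $W_0=\max W$ is a simple zero. Thus $W''=G'(W)/2$ wherever $W<W_0$. Since $W''$ is continuous, $W$ cannot stay at $W_0$ on an interval. This gives the first formula in (9). The decay follows from $G\sim4k^2W^2$ in cases (a) and (c), and from $G\sim{\rm const}\cdot W^3$ in case (b).

Following [1,3], introduce the frame $\bn=Q'/\kappa$, $\bb=Q\wedge\bn$, for which $\bn'=-\kappa Q+T\bb$ and $\bb'=-T\bn$. Equation (8) reads
\[
(g\kappa)'=-\omega\,e\cdot\bn,\qquad \kappa(c-gT)=\omega\,e\cdot\bb.\tag{14}
\]
By (10), $e\cdot\bb=c\eta/(g\kappa)$, and the formula for $T$ follows. Curvature and torsion determine $Q$ up to a rotation, which must fix $e=Q(\infty)$.

{\it Existence.} Define $W,T$ by (9), the frame by the Frenet equations, and $\eta$ by the second relation in (10). Put
\[
\tilde e=(1-\eta)Q+e_n\bn+e_b\bb,\qquad
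e_n=-\frac{\eta'}{\kappa}=-\frac{(g\kappa)'}{\omega},\qquad e_b=\frac{c\eta}{g\kappa}.
\]
Since (12) holds, so does (11), and $|\tilde e|=1$. The $Q$-component of $\tilde e'$ is $-\eta'-\kappa e_n=0$. Its $\bb$-component $e_b'+Te_n$ also vanishes, because
\[
e_b'=\frac{c\,(2m+\gamma W)(m+3\gamma W)}{4\omega g^2}\,\kappa',\qquad (g\kappa)'=(m+3\gamma W)\kappa'.
\]
Finally $\tilde e\cdot\tilde e'=0$ and $e_n$ has at most three zeros, so the $\bn$-component vanishes too. Thus $\tilde e$ is constant, and we rotate it to $e$. Then (14) holds, $Q_3=1-\eta\to1$ and $Q'\to0$.
\end{proof}

We call (a) the {\it main family}. On it $m+3\gamma W>0$, so (8) is a regular equation and $(e,0)$ is a hyperbolic equilibrium. The root $W_0$ depends smoothly on $(c,\omega,\gamma)$, and so the data $Q(x_0),Q'(x_0)$ can be chosen smoothly. By the stable manifold theorem, $Q-e$ is a smooth function of $(c,\omega,\gamma)$ with values in every Sobolev space $H^l$.

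\head{C. THE STABILITY CRITERION}

We write both lattice equations as
\[
u=\sum_ju_j,\qquad \partial_tu_j+c_j\partial_xu_j+\lambda_jw_x=0.\tag{15}
\]
For $M^{33}_{00}$ there is one field, with $c_1=1$ and $\lambda_1=\lambda$. For $M^{31}_{00}$ we consider motions of finite kinetic energy, that is, $u_t=\chi_x$ with $\chi\in L^2$, and put
\[
c_0=\nu_0/\sqrt\rho,\qquad u_{1,2}=\tfrac12(u\mp\chi/c_0),\qquad c_{1,2}=\pm c_0,\qquad \lambda_{1,2}=\pm\lambda/(2\rho c_0).
\]
A state $X=(S,u_j)$ is called smooth if $S-e$ and $u_j$ lie in every $H^l$. A smooth solution is a smooth curve of such states. We denote the $L^2$ norm and scalar product by $\|\cdot\|$ and $\la\cdot,\cdot\ra$.

The energy, the magnon number and the momentum are
\begin{gather*}
E=\int\Big(\frac{mw}2+\frac{\mu w^2}4-\frac{uw}2-\sum_j\frac{c_ju_j^2}{4\lambda_j}\Big)dx,\\
N=\int(1-S_3)\,dx,\qquad P=P_s-\sum_j\int\frac{u_j^2}{4\lambda_j}\,dx .
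\end{gather*}
Here $P_s$ is the oriented area enclosed by the curve $S$ on the sphere [2,12], with variation $\int(S_x\wedge S)\cdot\delta S\,dx$. It is defined modulo $4\pi$, and near a given wave we use a continuous branch. With the skew operator $J={\rm diag}(-S\wedge,\ 2\lambda_j\partial_x)$ we have
\[
X_t=JE'(X),\qquad JP'=-X_x,\qquad JN'=-(e\wedge S,0),\tag{16}
\]
where a prime on a functional denotes its gradient. Since $E$ is invariant under translations and rotations, $E,P,N$ are conserved.

A solitary wave is $X_*=(Q,b_jW)$, where $b_j=\lambda_j/(c-c_j)$ and $\gamma=\mu-\sum b_j$. It is a critical point of
\[
F=E-cP+\omega N=F_0(S)+\sum_j\frac{\|u_j-b_jw\|^2}{4b_j},\qquad
F_0=\int\Big(\frac{mw}2+\frac{\gamma w^2}4\Big)dx-cP_s+\omega N.\tag{17}
\]
We assume that all $b_j>0$. When the elastic energy is positive, that is, $\lambda<0$, this says that the wave is subsonic: $|c|<c_0$ for $M^{31}_{00}$ and $c<1$ for $M^{33}_{00}$.

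For a state $X$ put
\[
\sigma=S-Q,\quad p=w-W,\quad v_j=u_j-b_jW,\qquad
\varepsilon^2=\|\sigma\|_{H^1}^2+\|p\|^2+\sum_j\|v_j\|^2 .
\]
Let $\dist X$ be the infimum of $\varepsilon$ over all translations of $X$ and its rotations about $e$.

If $\gamma>0$, every smooth state is called {\it admissible}. If $\gamma\le0$, we fix any finite $\bar w>W_0$ with $m+3\gamma\bar w>0$, and call a smooth state admissible if $w\le\bar w$. For $\gamma=0$ the number $\bar w$ may be arbitrarily large. Finally, evaluate $P$ and $N$ on the main family and put
\[
\Delta(c,\omega)=P_cN_\omega-P_\omega N_c .
\]

\begin{theorem}
Let $X_*$ be a wave of the main family with all $b_j>0$.
\begin{itemize}
\item[(i)] If $\Delta>0$, the wave is stable. There are $\delta_0,C>0$ such that every smooth solution with $\dist X(0)<\delta_0$ satisfies $\dist X(t)\le C\dist X(0)$ as long as it exists and remains admissible.
\item[(ii)] If $\Delta<0$, the wave is unstable. There are $\varepsilon_0,C>0$ and smooth data $X_\delta=X_*+O(\delta)$, in every $H^l$, with the following property for all small $\delta>0$. If the solution with data $X_\delta$ is admissible and $\dist X(t)\le\varepsilon_0$ on $[0,t_1]$, then $t_1\le C|\log\delta|$.
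\end{itemize}
\end{theorem}

By Proposition 2 of the Appendix, smooth data in a small $H^7$-neighbourhood of the orbit of $X_*$ launch unique smooth solutions with a common lifespan. So (ii) is an unconditional instability: the solution leaves this fixed neighbourhood, while still smooth, in time $O(|\log\delta|)$. Part (i) does not assert global existence. For $\gamma\le0$ it is also conditional on the bound $w\le\bar w$, in the spirit of [13].

\head{D. PROOF OF THE CRITERION}

{\bf 1. Expansion of $F$.} We denote values at $X_*$ by a star. Integrating the variation of $P_s$ along the path $(Q+\theta\sigma)/|Q+\theta\sigma|$, $0\le\theta\le1$, gives
\[
P_s(S)-P_s(Q)=\int\big[(Q'\wedge Q)\cdot\sigma+\tfrac12Q\cdot(\sigma\wedge\sigma')\big]dx+O(\varepsilon^3).
\]
The density $mw/2+\gamma w^2/4$ changes by exactly $gp/2+\gamma p^2/4$, where $g=m+\gamma W$ and $p=2Q'\cdot\sigma'+|\sigma'|^2$. Equation (8) can be written as
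\[
-(gQ')'-c\,Q'\wedge Q-\omega e=(gW-\omega Q_3)Q,
\]
and $Q\cdot\sigma=-|\sigma|^2/2$. Therefore
\[
F-F_*=q(\sigma,p,v)+O(\varepsilon^3),\qquad
q=\frac12B(\sigma)+\frac\gamma4\|p\|^2+\sum_j\frac{\|v_j-b_jp\|^2}{4b_j},\tag{18}
\]
\[
B(\sigma)=\int\big[g|\sigma'|^2+(\omega Q_3-gW)|\sigma|^2-c\,Q\cdot(\sigma\wedge\sigma')\big]dx .
\]
In particular $|F-F_*|\le C\varepsilon^2$.

Let $\mathcal X$ be the space of pairs $\zeta=(\xi,v)$ with $\xi\in H^1$, $\xi\cdot Q=0$ and $v_j\in L^2$. The second variation of $F$ at $X_*$ is the bounded form on $\mathcal X$
\[
\la L\zeta,\zeta\ra=2q(\xi,\,2Q'\cdot\xi',\,v).
\]

\begin{lemma}
The form $L$ has Morse index one. Its kernel is spanned by $\partial_xX_*$ and $(e\wedge Q,0)$.
\end{lemma}

\begin{proof}
The substitution $v_j\to v_j-2b_jQ'\cdot\xi'$ is an isomorphism of $\mathcal X$, and $b_j>0$. So it suffices to treat the second variation $L_0$ of $F_0$, which is $B(\xi)+2\gamma\|Q'\cdot\xi'\|^2$. For $\xi=\xi_1\bn+\xi_2\bb$ it equals
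\begin{multline*}
\int\big[(m+3\gamma W)(\xi_1'-T\xi_2)^2+g(\xi_2'+T\xi_1)^2-gW\xi_2^2\\
+(\omega Q_3-cT)|\xi|^2-c(\xi_1\xi_2'-\xi_2\xi_1')\big]dx .
\end{multline*}
The leading coefficients are positive. As $|x|\to\infty$ we have $T\to c/2m$, and the coefficients tend exponentially to those of $m(-\partial_x^2+k^2)$. Hence $L_0$ is the sum of a coercive form and a compact one on $H^1(\mathbb R;\mathbb R^2)$, and the solutions of $L_0\xi=0$ that decay at $+\infty$ form a two-dimensional space.

By symmetry the kernel contains $Q'$ and $e\wedge Q$. These are independent, since $(e\wedge Q)\cdot\bb=\eta'/\kappa\not\equiv0$. So the kernel has dimension exactly two for all $(c,\omega,\gamma)$ satisfying (a), and the index is locally constant in these parameters.

The parameter set is connected: one can first move $\gamma$ to $0$, and then $c$ to $0$. At $\gamma=c=0$,
\[
L_0=m\,{\rm diag}\big(-\partial_x^2+k^2-2k^2\sech^2kx,\ \ -\partial_x^2+k^2-6k^2\sech^2kx\big).
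\]
The zero modes $\sech kx$ and $\sech kx\tanh kx$ have no zero and one zero. By Sturm's theorem the index is one.
\end{proof}

We shall use the following consequence:
\[
\la Ly,y\ra<0,\quad \la L\zeta,y\ra=0,\quad \la L\zeta,\zeta\ra\le0\qquad\Longrightarrow\qquad \zeta\in\ker L.\tag{19}
\]
Indeed, $L\ge0$ on the $L$-orthogonal complement of $y$. By the Cauchy--Schwarz inequality, $\zeta$ is then $L$-orthogonal to this complement, as well as to $y$.

\medskip
{\bf 2. Compactness.} Call a state {\it centred} if $\la\sigma,Q'\ra=\la\sigma,e\wedge Q\ra=0$. By the implicit function theorem, a translation and a rotation take any state with small $\dist X$ to a centred state with $\varepsilon\le C\dist X$. Along a smooth solution the shift and the angle are $C^1$ functions of time.

The next lemma replaces Taylor's formula in $\mathcal X$, which is not available. The use of normalized variations goes back to the indirect sufficiency proofs of the calculus of variations [14].

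\begin{lemma}
Let $X_n$ be centred admissible states with $0<\varepsilon_n\to0$ and $\limsup\,(F(X_n)-F_*)/\varepsilon_n^2\le0$. Then a subsequence of $(\sigma_n,v_n)/\varepsilon_n$ converges weakly in $H^1\times L^2$ to some $\zeta\in\mathcal X$ with $\la L\zeta,\zeta\ra\le0$ and $\zeta\notin\ker L$.
\end{lemma}

\begin{proof}
Pass to a subsequence with
\[
(\sigma_n,p_n,v_n)/\varepsilon_n=(\xi,p,v)+(\hat\xi_n,\hat p_n,\hat v_n),
\]
where the remainder tends weakly to zero. Then $\hat\xi_n$ is bounded and tends to zero locally uniformly. From $Q\cdot\sigma_n=-|\sigma_n|^2/2$ we get $\xi\cdot Q=0$. Since $|\sigma_n'|^2/\varepsilon_n\to0$ in $L^1$, we get $p=2Q'\cdot\xi'$. With $\zeta=(\xi,v)$, formula (18) gives
\[
(F(X_n)-F_*)/\varepsilon_n^2=\tfrac12\la L\zeta,\zeta\ra+q(\hat\xi_n,\hat p_n,\hat v_n)+o(1).\tag{20}
\]
We claim that for some $\theta>0$
\[
q(\hat\xi_n,\hat p_n,\hat v_n)\ge\theta\big(\|\hat\xi_n\|_{H^1}^2+\|\hat p_n\|^2+\|\hat v_n\|^2\big)-o(1).\tag{21}
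\]
Since $\omega Q_3-gW\to\omega$ at infinity,
\[
B(\hat\xi_n)\ge\int\big[g|\hat\xi_n'|^2+\omega|\hat\xi_n|^2-|c||\hat\xi_n||\hat\xi_n'|\big]dx-o(1).\tag{22}
\]
If $\gamma>0$, then (21) follows from $g\ge m$, $c^2<4m\omega$ and $b_j>0$.

Let $\gamma\le0$. We have $p_n=(S_n'+Q')\cdot\sigma_n'$, so
\[
\hat p_n=(S_n'+Q')\cdot\hat\xi_n'+\sigma_n'\cdot\xi' .
\]
The last term tends to zero in $L^2$, because $\sigma_n'$ is uniformly bounded and tends to zero in measure. Hence $\|\hat p_n\|\le C\|\hat\xi_n'\|+o(1)$. Moreover, $B(\hat\xi_n)+\frac\gamma2\|\hat p_n\|^2$ is bounded below by the right side of (22) with $g$ replaced by
\[
g_n=g+\tfrac\gamma2|S_n'+Q'|^2\ge m+3\gamma\bar w>0.
\]
Choose $m_1<m$ with $c^2<4m_1\omega$. The set where $g_n<m_1$ lies in the union of a fixed bounded interval and a set whose measure tends to zero. On that set $\hat\xi_n\to0$ in $L^2$, so the mixed term contributes $o(1)$. Elsewhere the integrand is uniformly positive definite. This proves (21).

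By (20) and (21), $\la L\zeta,\zeta\ra\le0$. If $\zeta$ were zero, the remainder would have norm one, contrary to the hypothesis. Finally, $\xi$ is orthogonal to $Q'$ and $e\wedge Q$, so Lemma 1 shows that $\zeta\notin\ker L$.
\end{proof}

{\bf 3. Stability.} Differentiating $F'(X_*)=0$ along the family gives $L\partial_cX_*=P'$ and $L\partial_\omega X_*=-N'$. Let $\mathcal Y$ be the span of $\partial_cX_*$ and $\partial_\omega X_*$. Its $L$-orthogonal complement is
\[
\mathcal Z=\{\zeta\in\mathcal X:\ \la P',\zeta\ra=\la N',\zeta\ra=0\}.
\]
The matrix of $L$ on $\mathcal Y$ has rows $(P_c,P_\omega)$ and $(-N_c,-N_\omega)$, so its determinant is $-\Delta$.

Let $\Delta>0$. Then $\la Ly,y\ra<0$ for some $y\in\mathcal Y$. We claim that, for some $M$, all centred admissible states with $\varepsilon\le1/M$ satisfy
\[
\varepsilon^2/M\le F-F_*+M(P-P_*)^2+M(N-N_*)^2.\tag{23}
\]
If not, choose a counterexample $X_n$ for each $M=n$. Lemma 2 gives a limit $\zeta$. Since $|F-F_*|\le C\varepsilon^2$, both $P(X_n)-P_*$ and $N(X_n)-N_*$ are $o(\varepsilon_n)$. These differences equal their linear parts up to $O(\varepsilon_n^2)$, so $\zeta\in\mathcal Z$. Then (19) gives $\zeta\in\ker L$, a contradiction.

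The right side of (23) is conserved, is invariant under the symmetries, and is at most $C(\dist X)^2$. Continuity in time now gives (i).

\medskip
{\bf 4. Instability.} Let $\Delta<0$. Then $L$ is definite on $\mathcal Y$, and by Lemma 1 it is positive there. Thus $\mathcal X=\mathcal Y\oplus\mathcal Z$, and $\la Ly,y\ra<0$ for some $y\in\mathcal Z$.

From now on $J$ is evaluated at $X_*$. The vectors $Jf$, with $f\in\mathcal X$ smooth and compactly supported, are dense in $\mathcal X$, because derivatives of test functions are dense in $L^2$. Since $\mathcal Z$ is closed and has finite codimension, those that lie in $\mathcal Z$ are dense in $\mathcal Z$. So we may assume $y=-Jf$. A similar device is used in [15].

Consider an admissible solution near the orbit, and write it as $R_{\varphi(t)}X(x-a(t),t)$ with $X$ centred. By (16),
\[
X_t=J(X)F'(X)+(\dot a-c)X_x-(\dot\varphi-\omega)(e\wedge S,0).
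\]
Let $h=(h_0,h_j)\in\mathcal X$ be smooth and decay exponentially with its derivatives. Integration by parts gives
\begin{multline*}
\la J(X)F'(X),h\ra=\int\Big[-\big(g+\mu p-\textstyle\sum_j v_j\big)(S\wedge S_x)\cdot h_0'+(cS_x-\omega\,e\wedge S)\cdot h_0\\
+\textstyle\sum_j\big((c_j-c)u_j+\lambda_jw\big)h_j'\Big]dx.
\end{multline*}
The terms that are nonlinear in $(\sigma,\sigma',p,v)$ are $O(\varepsilon^2)$ in $L^1$, and so is $p-2Q'\cdot\sigma'$. The component of $\sigma$ along $Q$ is $O(\varepsilon^2)$ in $H^1$. Let $\zeta\in\mathcal X$ consist of the tangential part of $\sigma$ and of $v$. The integral therefore equals its linearization $-\la L\zeta,Jh\ra$ up to $O(\varepsilon^2)$, and
\begin{multline}
\frac{d}{dt}\la X-X_*,h\ra=-\la L\zeta,Jh\ra+O(\varepsilon^2)\\
+(\dot a-c)\big(\la\partial_xX_*,h\ra+O(\varepsilon)\big)-(\dot\varphi-\omega)\big(\la e\wedge Q,h_0\ra+O(\varepsilon)\big).\tag{24}
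\end{multline}
For $h=(Q',0)$ and $h=(e\wedge Q,0)$ the left side vanishes. Hence $|\dot a-c|+|\dot\varphi-\omega|\le C\varepsilon$.

Now take $h=f$. By (16), the two scalar products in the second line of (24) are $-\la P',y\ra$ and $-\la N',y\ra$, and both vanish. So $V=\la X-X_*,f\ra$ satisfies
\[
\dot V=\la L\zeta,y\ra+O(\varepsilon^2),\qquad |V|\le C\varepsilon.\tag{25}
\]
There is $\theta>0$ such that $|\la L\zeta,y\ra|\ge\theta\varepsilon$ for all centred admissible states with $F\le F_*$ and $\varepsilon$ small. Otherwise Lemma 2 would give a limit contradicting (19).

For $y=(y_0,y_j)$ let $X_\delta$ have the components $(Q+\delta y_0)/|Q+\delta y_0|$ and $b_jW+\delta y_j$. Then
\[
F(X_\delta)-F_*=\tfrac12\delta^2\la Ly,y\ra+O(\delta^3)<0 .
\]
Conservation of $F$ and (18) give $\varepsilon(t)\ge\theta_1\delta$ with $\theta_1>0$. If $\varepsilon_0$ is small, (25) now yields $|\dot V|\ge\theta_2\max(\delta,|V|)$ on $[0,t_1]$ with $\theta_2>0$. In particular $\dot V$ keeps its sign, and we may suppose it positive. Since $|V(0)|\le C\delta$, the function $V$ exceeds $\delta$ after a time bounded independently of $\delta$, and then grows exponentially. As $|V|\le C\varepsilon_0$, we obtain $t_1\le C|\log\delta|$. Theorem 2 is proved. \qed

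\head{E. THE STABILITY THRESHOLDS}

\begin{theorem}
Let $\gamma(c)=0$, so that the wave is the soliton of Proposition 1, with $\tau=c/2m$. Let $\gamma',\gamma''$ be the derivatives of $\gamma$ at $c$. Then
\[
\frac{\omega^2\Delta}4=1-16\tau k^2\gamma'+\frac83mk^2(k^2-\tau^2)\gamma''+\frac{16}{15}k^2(5\tau^4+58\tau^2k^2-3k^4)\gamma'^2.\tag{26}
\]
In particular, let $m,\mu>0$, and consider the standing solitons of [9], for which $u=4\mu k^2\sech^2kx$. They are stable in the sense of Theorem 2(i) if
\begin{align}
M^{31}_{00}\ \ (\lambda=-\mu\nu_0^2):&\qquad 16\,m\mu\rho\,k^4<3\nu_0^2,\tag{27a}\\
M^{33}_{00}\ \ (\lambda=-\mu):&\qquad \tfrac{16}3m\mu k^4+\tfrac{16}5\mu^2k^6<1,\tag{27b}
\end{align}
and they are unstable if the opposite strict inequality holds.
\end{theorem}

\begin{proof}
Let $D(c,\omega,\gamma)=F_0(Q)$ and $d(c,\omega)=D(c,\omega,\gamma(c))=F_*$. Since these are critical values,
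\[
d_c=-P,\quad d_\omega=N,\qquad D_c=-P_s,\quad D_\omega=N,\quad D_\gamma=\frac14\int W^2dx.
\]
Thus $\Delta=d_{c\omega}^2-d_{cc}d_{\omega\omega}$.

If $\gamma c^2<2m^3$, then $\Phi$ increases on $[0,W_0]$. The substitution $\Phi(W)=\Phi(0)+8mk^2s$, together with (12) and (13), gives
\[
\int\psi(W)\,dx=8k\int_0^1\frac{\psi(W)}{W\,(2-\gamma c^2/g^3)\sqrt{1+3\gamma W/2m}}\,\frac{ds}{\sqrt{1-s}}\tag{28}
\]
for smooth $\psi$ with $\psi(0)=0$. For small $\gamma$, (13) gives
\[
W=4k^2s\Big[1+\frac\gamma m(2\tau^2-6k^2s)+O(\gamma^2)\Big].
\]
Hence, up to $O(\gamma^2)$,
\[
D_\gamma=4k^3\int_0^1\Big[1+\frac\gamma m(4\tau^2-9k^2s)\Big]\frac{s\,ds}{\sqrt{1-s}}
=\frac{16k^3}3\Big[1+\frac{4\gamma}m\Big(\tau^2-\frac95k^2\Big)\Big].
\]
At $\gamma=0$, formula (5) gives $N=4k/\Omega$ and $P_s=4\arccos(\tau/\sqrt\Omega)$, where $\Omega=\omega/m$. Using $k_\omega=1/(2mk)$ and $k_c=-\tau/(2mk)$, we obtain
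\begin{gather*}
d_{\omega\omega}=\frac{2(\tau^2-k^2)}{mk\Omega^2},\qquad
d_{c\omega}=-\frac{2\tau}{mk\Omega}+\frac{8k}m\gamma',\\
d_{cc}=\frac2{mk}-\frac{16k\tau}m\gamma'+\frac{64k^3}{3m}\Big(\tau^2-\frac95k^2\Big)\gamma'^2+\frac{16k^3}3\gamma''.
\end{gather*}
Substitution gives (26).

For the standing solitons $\tau=0$ and all $b_j>0$. We have $(\gamma',\gamma'')=(0,-2\mu\rho/\nu_0^2)$ for $M^{31}_{00}$ and $(\gamma',\gamma'')=(-\mu,-2\mu)$ for $M^{33}_{00}$. Now (27) follows from Theorem 2.
\end{proof}

Condition (27a) has a simple meaning. At rest,
\[
P_c=-\frac2{mk}+\frac{32\mu\rho k^3}{3\nu_0^2}
\]
is the sum of the negative mass of the magnetic soliton and the positive mass of the strain that it carries. Stability is lost when the total mass changes sign. Formula (26) also shows that, at a fixed velocity with $\gamma(c)=0$ and $b_j>0$, the moving solitons are stable for small $k$ and unstable for large $k$.

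The stability of small waves does not need $\gamma=0$. Let $c\ne0$, $\gamma c^2<2m^3$ and $b_j>0$. By (10) and the definition of $P$,
\[
P=\int\Big[\frac{c\eta}{g(2-\eta)}-\frac{\gamma'W^2}4\Big]dx\pmod{4\pi}.
\]
So (28) shows that $N=k\,n(c,k^2)$ and $P/N=c/2m+O(k^2)$, where $n$ and $P/N$ are smooth in $(c,k^2)$ and $n(c,0)>0$. Therefore
\[
\Delta=\frac Nm\,\frac{\partial(P/N,\,N)}{\partial(c,\,k^2)}\longrightarrow\frac{n(c,0)^2}{4m^2}>0\qquad(k\to0).
\]
In particular, in the usual compressible chain ($\mu=0$, $\lambda<0$), Theorem 2(i) applies to all sufficiently small waves of any given nonzero subsonic velocity.

We have not decided stability when $\Delta=0$ or some $b_j<0$, for the boundary families (b) and (c), or for the other six equations of Section A.

\head{Appendix. THE CAUCHY PROBLEM}

Local theories for other quasilinear Hamiltonian equations are given in [16,17]. For (1), (15) there is a short direct proof, in which time derivatives enter the energy, as in [18].

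\begin{proposition}
Fix $c$ with all $b_j>0$. Suppose that smooth data satisfy
\[
\inf\,(m+\mu w-u)>0,\qquad \inf\,(m+\mu w-u+2\gamma(c)w)>0.\tag{29}
\]
Then (1), (15) has a unique smooth solution on some interval $[0,t_0]$. A wave of the main family with velocity $c$ satisfies (29), and $t_0$ is uniform for smooth data in a small $H^7$-neighbourhood of its orbit.
\end{proposition}

\begin{proof}
The initial curve $S$ omits a disc on the sphere. Take an area-preserving chart $z\in\mathbb R^2$ on the complement of the centre of this disc, with $z(e)=0$. Write $X=(z,u_j)$ and $Y=\Lambda X=(z,z_x,u_j)$. In the frame moving with velocity $c$ the Hamiltonian is $E-cP=\int H(Y)\,dx$, where $H$ is smooth and $\nabla H(0)=0$. The system becomes
\[
X_t=J_0\Lambda^*\nabla H(Y),
\]
with a skew operator $J_0$ that has constant coefficients. The Hessian of $H$ in $(z_x,u_j)$ has the block ${\rm diag}(1/2b_j)$. In an orthonormal tangent frame, its Schur complement is $(m+\mu w-u)I+2\gamma S_x\otimes S_x$. So (29) says that this Hessian is uniformly positive.

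Replace $J_0$ by $\Pi J_0$ and the data by their projection, where $\Pi$ is the Fourier cutoff to a large symmetric interval. This gives an ordinary differential equation in $\Pi L^2$. For a multi-index $a$ in $(t,x)$ with $|a|=l\ge3$, write
\[
Z_a=\partial^a\nabla H(Y)=H''(Y)\partial^aY+r_a,\qquad I_l^2=\sum_{|a'|\le l}\|\partial^{a'}Y\|^2 .
\]
Each term of $r_a$ contains at least two derivatives of $Y$, with total order $l$. We use $\|\partial^{a'}Y\|_\infty\le CI_{|a'|+1}$ for all factors but the highest one. While $Y$ stays uniformly close to its initial values, this gives
\[
\|r_a\|\le C(I_{l-1}),\qquad \|\partial_tr_a\|\le C(I_{\max(3,l-1)})\,I_l .
\]
Since $\Pi J_0$ is skew, $\la Z_a,\partial^aY_t\ra=0$. Therefore
\[
\frac d{dt}\Big[\tfrac12\la H''\partial^aY,\partial^aY\ra+\la r_a,\partial^aY\ra\Big]
=\tfrac12\la(\partial_tH'')\partial^aY,\partial^aY\ra+\la\partial_tr_a,\partial^aY\ra .
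\]
The equation for $z$ and one integration by parts give $\frac d{dt}\|\partial^az\|^2\le C\|Z_a\|\,\|\partial^aY\|$. Add a large multiple of $\|\partial^az\|^2$ to the bracket, and sum over $|a|=l$. The resulting quantity $\mathcal E_l$ satisfies
\[
I_l^2\le C\mathcal E_l+C(I_{l-1}),\qquad \dot{\mathcal E}_l\le C(I_{\max(3,l-1)})\,I_l^2,
\]
and we also have $\dot I_{l-1}\le I_l$ and $\|Y_t\|_\infty\le CI_2$.

The initial values $I_l(0)$ are bounded independently of $\Pi$, because a time derivative costs at most two space derivatives. In particular, $I_3(0)$ is controlled by the $H^7$ norm of the data. For $l=3$ a continuity argument bounds $I_3$, and keeps $Y$ close to its initial values, on an interval $[0,t_0]$. This interval depends only on $I_3(0)$, the chart and the margins in (29). For $l\ge4$ the inequalities are linear in $I_l^2$, so Gronwall's lemma and induction give bounds on the same interval. The Arzel\`a--Ascoli theorem now gives a smooth solution as the cutoff is removed.

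For two solutions with the same data, write $\nabla H(Y)-\nabla H(\tilde Y)=\bar H\,(Y-\tilde Y)$, where $\bar H$ is the mean of $H''$ over the segment between them. Skewness gives
\[
\frac d{dt}\la\bar H(Y-\tilde Y),Y-\tilde Y\ra=\la\bar H_t(Y-\tilde Y),Y-\tilde Y\ra .
\]
Adding a large multiple of $\|z-\tilde z\|^2$ and using Gronwall's lemma, we obtain uniqueness.

On a wave of the main family the two expressions in (29) are $m+\gamma W$ and $m+3\gamma W$, and both are uniformly positive. After a translation and a rotation, one chart and the same bounds serve for all data in a small $H^7$-neighbourhood of the orbit.
\end{proof}

\end{document}
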